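\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{mathtools,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremAlph}{Theorem}
\renewcommand{\thetheoremAlph}{\Alph{theoremAlph}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\sr}{\mathsf{r}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\vnotimes}{\mathbin{\bar{\otimes}}}
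\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}

\title[Commuting squares in ultrapowers]{Commuting squares and unitary bases in ultrapowers of subfactors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the ultrapower of any extremal subfactor of index greater than $4$ contains every connected finite dimensional Markov inclusion of the same index as a nondegenerate commuting square.
As a consequence, a subfactor of integer index $n \ge 5$ has an orthonormal basis of unitaries in its ultrapower exactly when it is extremal, which settles the approximate form of a question of Popa at these indices.
\end{abstract}

\maketitle

\section{Introduction}

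This paper is about the finite dimensional inclusions that can be placed, up to an arbitrarily small error, inside a given subfactor.

Soon after Jones introduced the index~\cite{Jon}, Pimsner and Popa showed that a II$_1$ factor $M$ has a finite orthonormal basis over any subfactor $N$ of finite index~\cite{PP}.
For an inclusion coming from groups, coset representatives give a basis made of unitaries.
Popa asked whether every irreducible subfactor of integer index has such a basis~\cite{Pop19}.
The known positive answers use additional structure.
Crann, Kribs and Pereira treated regular subfactors~\cite{CKP}, confirming a conjecture of Bakshi and Gupta~\cite{BG}, and Bakshi and Bhat treated a class of subfactors of depth $2$~\cite{BB}.

A second line of work starts from finite dimensional algebras.
Commuting squares are a principal source of hyperfinite subfactors~\cite{GHJ}.
Allowing summable errors in the commuting square condition, Wan and Wu recently realized every index in $[16,\infty)$ by an irreducible hyperfinite subfactor~\cite{WW}, and their construction was developed further by Bisch and Nicoara~\cite{BN}.
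In these works the subfactor is assembled from the squares.
Conversely, one may fix $N \subset M$ and look for a finite dimensional inclusion $Q \subset P$ which forms a nondegenerate commuting square with it.
Popa calls this a \emph{graphage}, and uses it to produce W$^*$-representations~\cite{Pop23}.
A graphage of the form $\C \subset \C^n$ gives a basis of unitaries.

We show that, in the ultrapower of an extremal subfactor, the value of the index is the only obstruction to a graphage.
This holds for all indices greater than $4$, with no assumption on the factors or on the standard invariant.
We do not prove that the solutions can be chosen in $M$ itself, so the exact form of Popa's question remains open.

The paper is arranged as follows.
Section~\ref{sec:prelim} sets up a calculus of $2 \times 2$ matrices covariant under $SU_q(2)$, and a free model in which they live.
In Section~\ref{sec:var} we look for a covariant unitary which is as close as possible to being self-conjugate, and we turn its second variation into an operator inequality.
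Section~\ref{sec:fixed} deduces from this inequality that the unitary is almost self-conjugate on a suitable corner.
Two ideas from gauge theory guided this part, although no result from there is used: the testing of second variations on special families of fields, due to Bourguignon and Lawson~\cite{BL}, and the argument of Vafa and Witten that spectral flow forces small eigenvalues of Dirac operators~\cite{VW}.

In Section~\ref{sec:subf} we transfer the result to arbitrary extremal subfactors by means of Popa's free independence theorem.
The first outcome applies to every index above $4$, whether or not it is the squared norm of a graph.

\begin{theoremAlph}[Theorem~\ref{thm:jones}]
Let $N \subset M$ and $\tilde N \subset \tilde M$ be extremal subfactors of the same index $\lambda^{-1} > 4$.
Then $(M \vnotimes \tilde M)^\omega$ contains a projection whose expectations onto $(N \vnotimes \tilde M)^\omega$ and $(M \vnotimes \tilde N)^\omega$ are both equal to $\lambda 1$.
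\end{theoremAlph}

The second inclusion is also allowed to have a finite dimensional center, and this leads to our main result.

\begin{theoremAlph}[Theorem~\ref{thm:graphage}]
Let $N \subset M$ be an extremal subfactor of index greater than $4$.
Every connected finite dimensional Markov inclusion of the same index embeds into $N^\omega \subset M^\omega$ as a nondegenerate commuting square.
\end{theoremAlph}

Applying this to group algebras, we obtain the following.

\begin{theoremAlph}[Corollary~\ref{cor:basis}]
A subfactor $N \subset M$ of integer index $n \ge 5$ is extremal if and only if $M^\omega$ has an orthonormal basis over $N^\omega$ consisting of unitaries.
In that case the basis can be chosen to form any prescribed group of order $n$.
\end{theoremAlph}

\section{Preliminaries}\label{sec:prelim}

Throughout, $0<q<1$, $\delta = q + q^{-1}$ and $\lambda = \delta^{-2}$, so that $\delta^2$ is an arbitrary number greater than $4$.
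We fix a free ultrafilter $\omega$ on $\mathbb N$, and write $\cR$ for the hyperfinite II$_1$ factor.
Inner products are antilinear in the first variable.
The letter $C$ denotes positive constants depending only on $q$.

\subsection{Inclusions}

\begin{definition}
An \emph{extremal inclusion of index $\delta^2$} is a unital inclusion $N \subset M$ of finite direct sums of II$_1$ factors, with a faithful trace $\tau$ which is Markov of modulus $\lambda$ in the sense of~\cite{GHJ}, such that $E_{M' \cap M_1}(e_1) = \lambda 1$.
Here $M \subset M_1 \subset M_2 \subset \cdots$ is the Jones tower, with Jones projections $e_k \in M_k$.
\end{definition}

For factors this is the usual notion of extremality~\cite{PP,Pop23}.
It includes irreducible subfactors, and it is stable under amplification.

An \emph{embedding} of $Q \subset P$ into $N \subset M$ is a unital trace preserving $*$-homomorphism $P \to M$ which intertwines $E_Q$ and $E_N$.
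If both inclusions are Markov of modulus $\lambda$, the resulting commuting square is nondegenerate.
Indeed, for an orthonormal basis $(m_i)$ of $P$ over $Q$, the projection $\sum_i m_i e_1 m_i^*$ has trace $1$.

To find countably many elements of an ultrapower which satisfy polynomial identities involving such expectations, it is enough to satisfy finitely many of the identities at a time, up to arbitrarily small errors in $2$-norm and with uniform norm bounds.
We call this the \emph{diagonal argument}.

\begin{theorem}[{\cite[Theorem 0.1(a)]{Pop14}}]\label{thm:popa}
Let $Q_n \subset P_n$ be von Neumann subalgebras of II$_1$ factors with $Q_n \not\prec_{P_n} Q_n' \cap P_n$, and put $\mathbf Q = \prod_\omega Q_n$, $\mathbf P = \prod_\omega P_n$, $\cB = \mathbf Q' \cap \mathbf P$.
For every separable subspace $Y \subset \mathbf P \ominus \cB$ there is a Haar unitary $v \in \mathbf Q$ such that $E_\cB(y_0 v^{k_1} y_1 \cdots v^{k_m} y_m) = 0$ whenever $m \ge 1$, all $k_i \neq 0$, $y_0, y_m \in Y \cup \{1\}$, and the other $y_i$ lie in $Y$.
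\end{theorem}

We will use this when $Q_n$ is diffuse and $Q_n' \cap P_n$ is finite dimensional, in which case the hypothesis is automatic.

\subsection{Covariant matrices}

Let $G = SU_q(2)$, see~\cite{Wor,NT}.
We write its fundamental representation and two auxiliary matrices as
\[
U = \begin{pmatrix} \alpha & -q\gamma^* \\ \gamma & \alpha^* \end{pmatrix}, \qquad
\rho = \begin{pmatrix} q^{-1} & 0 \\ 0 & q \end{pmatrix}, \qquad
F = \begin{pmatrix} 0 & q^{-1/2} \\ -q^{1/2} & 0 \end{pmatrix}.
\]
The reduced and universal completions of $\cO(G)$ coincide.
Let $\sn$ be the number operator on $\ell^2(\mathbb Z_+)$, whose basis we denote by $(\eta_n)$.
There are representations $\pi_\theta$ of $C(G)$ with
\[
\pi_\theta(\alpha) \eta_n = \sqrt{1-q^{2n}}\, \eta_{n-1}, \qquad \pi_\theta(\gamma) = e^{i\theta} q^{\sn},
\]
and the Haar state is $h_G(x) = \frac{1-q^2}{2\pi} \int_0^{2\pi} \Tr(q^{2\sn} \pi_\theta(x))\, d\theta$.
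We put $U_\theta = \pi_\theta(U)$.

For a $2\times2$ matrix $x$ over a $*$-algebra, set
\[
S(x) = F x^t F^{-1} = \begin{pmatrix} x_{22} & -q^{-1} x_{12} \\ -q x_{21} & x_{11} \end{pmatrix}, \qquad \bar x = S(x)^*.
\]
Then $\bar{\bar x} = x$ and $\bar U = U$, and $\overline{xy} = \bar x \bar y$ if the entries of $x$ commute with those of $y$.
Expanding both sides gives
\begin{equation}\label{eq:bar}
\Tr(\rho^{-1} \bar y^* \bar x) = \Tr(\rho\, y x^*).
\end{equation}
For a unitary $w$ it follows that
\begin{equation}\label{eq:det}
2\delta - 2 \re \Tr(\rho^{-1} S(w) w) = \Tr\bigl(\rho^{-1} (w - \bar w)^* (w - \bar w)\bigr) \ge 0.
\end{equation}

Suppose that an algebra $A$ has commuting left and right coactions of $G$.
A column $y \in A^2$ has \emph{type} L if the left coaction sends it to $Uy$ and the right one fixes its entries.
It has type R if the right coaction sends it to $U^* y$ and the left one fixes its entries.
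A matrix has type LL, LR, RL or RR if it transforms like $y z^*$ for columns $y, z$ of the indicated types.
Thus a matrix $x$ of type LR is sent to $Ux$ and $xU$, and $\bar x$ has type LR again.
The four types form the blocks of a $*$-algebra $\cL(A) \subset M_4(A)$.
The maps $\delta^{-1} \Tr(\rho\, \cdot)$ on type LL and $\delta^{-1} \Tr(\rho^{-1} \cdot)$ on type RR take values in the invariant elements of $A$.

Applying the multiplicative functional $U \mapsto \rho^s$ to both coactions gives automorphisms $\sigma^s$ of the span of the spectral subspaces.
On type LR we have $\sigma^s(x) = \rho^s x \rho^s$.

\begin{definition}
A state $\phi$ on $A$ is \emph{admissible} if it is invariant under both coactions and $\phi(xy) = \phi(y \sigma^1(x))$ on the spectral subspaces.
\end{definition}

Let $\phi$ be admissible.
Applied entrywise to a matrix $x$ of type LL or RR, it gives a scalar matrix, which we write as $\tau(x) 1$.
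The weight $\Tr(\diag(\rho^{-1},\rho)\,\cdot) \otimes \phi$ has $\cL(A)$ in its centralizer, so $\tau$ is a trace on $\cL(A)$, with value $1$ on each of the two diagonal units.
By~\eqref{eq:bar}, the map $x \mapsto \bar x$ is antiunitary on type LR for the inner product $\tau(x^* y)$.
Equivalently,
\begin{equation}\label{eq:sym}
\tau(S(x) y) = \tau(S(y) x).
\end{equation}

\subsection{The free model}

Let $(\Gamma, \phi)$ be the free Araki--Woods factor~\cite{Shl97} generated by free generalized circular elements $s_{k,i}$, for $k \ge 1$ and $i = 1,2$, with
\[
\phi(s_{k,i} s_{k,i}^*) = 1, \qquad \phi(s_{k,i}^* s_{k,i}) = \rho_{ii}^{-1}.
\]
There is a state preserving left coaction sending each column $s_k$ to $U s_k$, compare~\cite{Vae}.
Let $N_\Gamma$ be the fixed point algebra, and let $M_\Gamma \subset M_2(\Gamma)$ consist of the matrices $x$ which are sent to $U x U^*$.

\begin{lemma}\label{lem:minimal}
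We have $N_\Gamma' \cap \Gamma = \C$.
\end{lemma}

\begin{proof}
The element $s_k^* s_k \in N_\Gamma$ has the free Poisson law of parameter $\delta$, so the algebra it generates contains a Haar unitary $v_k$, which lies in the centralizer of $\phi$.
If $x$ is a centered polynomial, then by freeness the elements $v_k x v_k^*$ with $k$ large are mutually orthogonal.
Hence the Ces\`aro means of the unitaries $\Ad v_k$ on $L^2(\Gamma)$ converge strongly to the projection onto the scalars.
\end{proof}

It follows that $N_\Gamma \subset M_\Gamma$ is an irreducible II$_1$ subfactor.
As for any Wassermann type inclusion coming from a minimal action, its index is $\delta^2$, see~\cite{Ued}.

The $*$-automorphism $\alpha \mapsto \alpha$, $\gamma \mapsto \gamma^*$ of $\cO(G)$ reverses the coproduct.
Using it and exchanging the indices $1$ and $2$, we turn $\Gamma$ into an algebra $\tilde\Gamma$ with a right coaction, generated by columns $\tilde s_k$ of type R.
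Put $A_0 = \Gamma \vnotimes \tilde\Gamma$.
The product state, still denoted by $\phi$, is admissible, and the invariant elements form $N_\Gamma \vnotimes N_\Gamma$.

The antilinear automorphism $\kappa$ of $A_0$ which fixes the generators preserves types.
We call its fixed points \emph{real}.

\begin{lemma}
There is a real unitary of type \textup{LR} over $A_0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:minimal}, the center of $\cL(A_0)$ is spanned by at most the two diagonal units.
Since $s_1 \tilde s_1^* \neq 0$ has type LR, the algebra $\cL(A_0)$ is a finite factor.
Take a maximal real partial isometry of type LR.
Its two defect projections $p, p'$ have the same trace.
If they were nonzero, then $p \cL(A_0) p'$ would contain a nonzero real element, whose polar part would contradict maximality.
\end{proof}

\section{A variational problem for covariant unitaries}\label{sec:var}

For a real unitary $w$ of type LR over $A_0$, consider
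\[
\cF(w) = \re \tau(S(w) w) = 1 - \tfrac12 \norm{w - \bar w}_2^2.
\]
Choose a sequence $(w_n)$ along which $\cF$ tends to its supremum.
After shifting the generators, we may assume that the $w_n$ only involve $s_k$ and $\tilde s_k$ with $k \ge 2$.

Let $\cA$ be the universal $*$-algebra generated by the entries of a unitary
\[
w = \begin{pmatrix} a & b \\ c & d \end{pmatrix},
\]
with the coactions that give $w$ type LR.
Each $w_n$ defines an admissible state $\phi_n$ on $\cA$.
Their limit along $\omega$ is an admissible state, again denoted by $\phi$.
Let $A$ be the C$^*$-algebra obtained from its GNS representation.

By admissibility, $\phi$ is faithful on $A''$.
By invariance, $w \mapsto Uw$ and $w \mapsto wU$ define $*$-homomorphisms $A \to C(G) \otimes A$ and $A \to A \otimes C(G)$.
Since the $w_n$ are real, $A$ has an antilinear automorphism $\kappa$ fixing the entries of $w$.
We write $\cN \subset A''$ for the weak closure of the invariant elements of $\cA$, and we identify $x \in \cN$ with the matrix $x 1$.

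For $x \in M_2(A)$ put
\[
\hat x = \begin{pmatrix} x_{22} & -x_{12} \\ -x_{21} & x_{11} \end{pmatrix} \in M_2(A^\op).
\]
This is a $*$-anti-isomorphism commuting with $S$.
In $M_2 \otimes M_2 \otimes A \otimes_{\min} A^\op$ we use the subscript $1$ for the copy of $M_2(A)$ on the first matrix leg, and $2$ for the copy of $M_2(A^\op)$ on the second.
Let $\Sigma$ be the flip of $\C^2 \otimes \C^2$.

\begin{proposition}\label{prop:stable}
The matrices $h = S(w) w$ and $h' = S(\hat w) \hat w$ are selfadjoint, and $Z = w_1 \hat w_2$ satisfies
\begin{equation}\label{eq:stable}
\Sigma Z + Z^* \Sigma \le h_1 + h'_2.
\end{equation}
\end{proposition}

\begin{proof}
Put $h_n = S(w_n) w_n$.
For a real skew-adjoint $x$ of type RR, \eqref{eq:sym} gives
\[
\cF(w_n e^{tx}) = \cF(w_n) + 2t \re \tau(h_n x) + t^2 \re\bigl(\tau(S(w_n x) w_n x) + \tau(h_n x^2)\bigr) + O(t^3),
\]
uniformly for bounded $x$.
So along any bounded sequence of such $x$, the coefficient of $t$ tends to $0$, and the coefficient of $t^2$ has upper limit at most $0$.
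Taking $x = h_n^* - h_n$, we find $h = h^*$.
Since $h' = \hat w^* \hat h \hat w$, this matrix is selfadjoint too.

Next we use the matrix $\xi = s_1 \tilde s_1^*$, which is real and of type LR.
If $x, y \in \cA$ are evaluated at $w_n$, freeness gives
\begin{equation}\label{eq:fresh}
\phi(\xi_{ij}^* x \xi_{kl} y) = \delta_{ik} \delta_{jl} \rho_{ii}^{-1} \phi_n(x) \phi_n(y), \qquad \phi(\xi_{ij} x \xi_{kl} y) = 0.
\end{equation}
Let $\mathcal Y$ be the space of matrices of type LR over the free bimodule $\cA \xi \cA \cong \cA \otimes M_2 \otimes \cA$.
We give it the semi-inner product $\langle y, y' \rangle = \lim_\omega \tau(y^* y')$, where $y$ and $y'$ are evaluated at $w_n$.
The operator $\Theta y = w S(y) w = w \bar y^* w$ is unitary on $\mathcal Y$.
Hence, with $k = w h w^*$, the operator
\[
T y = \Theta y + \Theta^{-1} y + k y + y h
\]
is symmetric.

For real $y \in \mathcal Y$, take $x = w^* y - y^* w$, so that $wx = y - w y^* w$.
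By~\eqref{eq:fresh}, only the terms containing both $y$ and $y^*$ contribute to the coefficient of $t^2$.
Using~\eqref{eq:sym}, we see that this coefficient tends to $-\langle y, Ty \rangle$.
Therefore
\begin{equation}\label{eq:Tpos}
\langle P(T) \xi, T P(T) \xi \rangle \ge 0 \quad \text{for every real polynomial } P.
\end{equation}

To compute these numbers, we regard $y F^t$ as a vector with two indices.
Since $S(y) F = (y F^t)^t$, the operator $\Theta$ acts as the flip, followed by left multiplication by $w$ on the first index, and by the matrix
\begin{equation}\label{eq:rightmult}
F w^t (F^t)^{-1} = - \begin{pmatrix} q^{-1} d & -b \\ -c & q a \end{pmatrix}
\end{equation}
on the second index, the entries of the latter multiplying from the right.
In the same way $y \mapsto yh$ acts by $S(h)$ on the second index.
The $\phi$-preserving automorphism $\sigma^{1/2}$ sends~\eqref{eq:rightmult} to $-\hat w$, and $S(h)$ to $\hat h$.
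Thus~\eqref{eq:fresh} shows that $\langle \xi, T^m \xi \rangle = \Omega(\hat T^m)$ for all $m \ge 0$, where
\[
\hat T = - Z \Sigma - \Sigma Z^* + k_1 + \hat h_2, \qquad \Omega = \tfrac12 \Tr(\rho^{-1} \cdot) \otimes \Tr \otimes \phi \otimes \phi.
\]
The element $\hat T$ is selfadjoint, and $\Omega$ is faithful on the minimal tensor product.
So~\eqref{eq:Tpos} implies $\hat T \ge 0$, and conjugation by $Z$ gives~\eqref{eq:stable}.
\end{proof}

The algebra generated by $w$ in $M_2(A)$ does not consist of covariant matrices, so the next fact needs a separate argument.

\begin{lemma}\label{lem:trace}
The state $\tr \otimes \phi$ is a trace on the von Neumann algebra generated by $w$ and $\cN$ in $M_2(A'')$.
\end{lemma}

\begin{proof}
Let $Y = Y(w)$ be a word in $w$, $w^*$ and invariant elements of $\cA$.
We claim that the matrix $\phi(Y)$ is scalar.

Let $y_0$ be a formal column of type R, and consider the bimodule $\cA y_0 \cO(G) \cong \cA \otimes \C^2 \otimes \cO(G)$ with the tensor product coactions.
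Left multiplication by $w$ is a bijection from columns of type R to columns of type L.
Since $U^t F^{-1} U = F^{-1}$ and $F U^t = U^* F$, the map $y \mapsto (y^t F^{-1} U F^t)^t$ is a bijection in the opposite direction.
As in~\eqref{eq:rightmult}, the composite is given by the matrix $-\hat U w$, after $\sigma^{1/2}$ is applied to $\cO(G)$.
The map $\phi \otimes \id \otimes h_G$ is equivariant, so the matrix $(h_G \otimes \phi)(Y(-\hat U w))$ is a self-intertwiner of an irreducible representation, hence scalar.
Now $-\hat U$ satisfies the defining relations of $\cO(G)$ and has the same distribution as $U$.
By invariance of $\phi$, this scalar matrix equals $\phi(Y)$.

Admissibility gives $\Tr(\rho\, \phi(w^* Y)) = \Tr(\rho^{-1} \phi(Y w^*))$.
Both matrices are scalar, so $\tr \otimes \phi$ takes the same value on $w^* Y$ and $Y w^*$.
Replacing $Y$ by $wYw$ gives the same for $w$.
Finally, $\cN$ lies in the centralizer of $\phi$.
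\end{proof}

\section{Almost fixed vectors}\label{sec:fixed}

We now show that $w$ has many almost fixed vectors, and that on such vectors $w$ is entrywise close to the identity matrix.
For $0 < \epsilon \le 1/2$, let $P_\epsilon \in M_2(A'')$ be the spectral projection of $w$ for the arc $\{|z-1| \le \epsilon\}$, and put $\nu_\epsilon = (\tr \otimes \phi)(P_\epsilon)$.

\begin{lemma}\label{lem:density}
We have $\epsilon^4 \le C \nu_\epsilon$.
\end{lemma}

\begin{proof}
On $M_2 \otimes \cB(\ell^2(\mathbb Z_+)) \vnotimes A''$ consider the weight $\Psi = \Tr(D\, \cdot) \otimes \phi$, where $D = \rho \otimes q^{-2\sn}$.
The modular group of $\phi$ sends $w$ to $\rho^{it} w \rho^{it}$, and $\Ad q^{-2it\sn}$ sends $U_\theta$ to $\rho^{-it} U_\theta \rho^{-it}$.
So $U_\theta w$ belongs to the centralizer of $\Psi$.
This centralizer contains $q^\sn$, and $\Psi$ is a semifinite trace on it.
The norms $\norm{\cdot}_p$ in this proof refer to that trace.

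Let $\epsilon_1, \epsilon_2$ be the standard basis of $\C^2$.
The unitary $U_\theta$ sends $\epsilon_1 \otimes \eta_0$ to $e^{i\theta} \epsilon_2 \otimes \eta_0$.
It maps the span of $\epsilon_1 \otimes \eta_{n+1}$, $\epsilon_2 \otimes \eta_n$ onto the span of $\epsilon_1 \otimes \eta_n$, $\epsilon_2 \otimes \eta_{n+1}$ by a matrix of determinant $1$, and the latter span is an eigenspace of $D$.
Let $U_\theta^K$ be obtained by replacing $\theta$ with $0$ in the blocks with $n \ge K$, and put $W = W_\theta = U^K_\theta w$.
This is a smooth loop in the centralizer.
Its derivative is trace class, and
\begin{equation}\label{eq:wind}
\int_0^{2\pi} \Psi(W' W^*)\, d\theta = 2\pi i q, \qquad W'^* W' \le q^{2\sn}, \qquad W' W'^* \le q^{2\sn}.
\end{equation}
For any smooth loop $Y$ of unitaries with trace class derivative, and any smooth function $f$ on the circle, Fourier expansion gives
\begin{equation}\label{eq:flow}
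\int \Psi(f(Y) Y' Y^*)\, d\theta = \hat f(0) \int \Psi(Y' Y^*)\, d\theta,
\end{equation}
because the other Fourier modes contribute total derivatives.

Choose a smooth map $\vartheta$ of degree one from the circle to itself, equal to $-1$ for $|z-1| \ge \epsilon/2$.
Choose also a smooth function $0 \le \chi \le 1$, equal to $1$ for $|z-1| \le \epsilon/2$ and to $0$ for $|z-1| \ge \epsilon$.
By rescaling fixed profiles we can arrange that $\sum_m |m| (|\hat\vartheta(m)| + |\hat\chi(m)|) \le C/\epsilon$.

Put $V = \vartheta(W)$ and $\ell = \int \norm{V'}_4 d\theta$.
Equation~\eqref{eq:flow} for $W$ and $f = z \vartheta'/\vartheta$ gives $\int \Psi(V' V^*)\, d\theta = 2\pi i q$.
The loop $Y_\theta = V_\theta V_0^*$ satisfies $\norm{Y - 1}_4 \le \ell$.
Equation~\eqref{eq:flow} for $Y$ and $f = |z-1|^4$, together with H\"older's inequality, gives
\[
12 \pi q \le \int 2 \norm{Y-1}_4^3 \norm{V'}_4 d\theta \le 2 \ell^4.
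\]
On the other hand, $V + 1 = \chi(W)(\vartheta(W)+1)$.
Differentiating this product and expanding in Fourier series, we get from~\eqref{eq:wind} that
\[
\norm{V'}_4 \le \frac{C}{\epsilon} \bigl( \norm{W' \chi(W)}_4 + \norm{\chi(W) W'}_4 \bigr) \le \frac{2C}{\epsilon} \norm{q^\sn \chi(W)}_4.
\]
Moreover $\norm{q^\sn \chi(W)}_4^4 \le \Psi(q^{2\sn} \chi(W)^2 q^{2\sn})$.
Letting $K \to \infty$, we obtain
\[
\epsilon^4 \le C \int \Psi\bigl(q^{2\sn} \chi(U_\theta w)^2 q^{2\sn}\bigr)\, d\theta.
\]
The integral is a constant multiple of $(\Tr(\rho\,\cdot) \otimes h_G \otimes \phi)(\chi(Uw)^2)$.
By invariance this equals $\Tr(\rho\, \phi(\chi(w)^2))$, which is at most $C \nu_\epsilon$.
\end{proof}

Put $\mathsf s = \diag(1,-1)$.
A state $\psi$ on $M_2(A)$ is called \emph{$\epsilon$-fixed} if $\psi((w-1)^*(w-1)) \le \epsilon^2$, and \emph{balanced} if $\psi(\mathsf s) = 0$.

\begin{lemma}\label{lem:balanced}
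There is a balanced $0$-fixed state.
\end{lemma}

\begin{proof}
Let $\epsilon > 0$.
The last estimate in the previous proof gives $\theta$ and a unit vector $\zeta \in \C^2 \otimes \ell^2(\mathbb Z_+) \otimes L^2(A)$, finitely supported in the second leg, such that $W = U_\theta w$ satisfies $\norm{W \zeta - \zeta} < 2\epsilon$.
The block form of $U_\theta$ shows that $U_\theta^* (2\sn + \mathsf s) U_\theta = 2\sn - \mathsf s$.
So for $\zeta_m = W^m \zeta$, $m \in \mathbb Z$, the numbers $t_m = \langle \zeta_m, (2\sn + \mathsf s) \zeta_m \rangle$ satisfy
\[
t_m - t_{m+1} = \langle \zeta_m, \mathsf s \zeta_m \rangle + \langle w \zeta_m, \mathsf s w \zeta_m \rangle.
\]
Both $U_\theta w$ and $w U_\theta$ are images of $w$ under representations of $A$.
In these two representations, $\zeta_m$ and $w \zeta_m$ respectively define $2\epsilon$-fixed states.
Since $t_m \ge -1$ for all $m$, letting $m \to +\infty$ gives such a state with $\psi(\mathsf s) \le \epsilon$, and letting $m \to -\infty$ gives one with $\psi(\mathsf s) \ge -\epsilon$.
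Pass to limits as $\epsilon \to 0$, and take a convex combination.
\end{proof}

The next step is the only one that uses~\eqref{eq:stable}.

\begin{proposition}\label{prop:flat}
Let $0 \le \epsilon \le 1/2$, and let $\psi$ be $\epsilon$-fixed.
Then $\psi(1 \otimes x^* x) \le C \epsilon$ for every entry $x$ of $w - 1$ or of $w^* - 1$.
\end{proposition}

\begin{proof}
By unitarity, each of these elements $x^* x$ is dominated by $2\re(1-a)$ or by $2\re(1-d)$.
So it suffices to estimate these two.

Assume first that $\psi$ is balanced.
For $|z| = 1$ and $t_z = \diag(z, \bar z)$, the characters of $C(G)$ give an automorphism $\beta_z$ of $A$ with $\beta_z(w) = t_z^{-1} w t_z$.
Averaging $\psi$ over the automorphisms $\Ad t_z \otimes \beta_z$, and then with $\overline{\psi \circ \kappa}$, changes neither the hypotheses nor the numbers to be estimated.
So we may assume that $\psi$ is invariant under these operations.

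Represent $A$ on a Hilbert space $H$ so that $\psi$ is given by the vector $2^{-1/2} \zeta$, with $\zeta = (\zeta_1, \zeta_2) \in H^2$.
Write $\psi_{ij}(x) = \langle \zeta_i, x \zeta_j \rangle$.
This number is real when $x$ is real.
For $x$ homogeneous under $\beta$, it vanishes unless $x$ has the same weight as $w_{ij}$.
In particular $\zeta_1, \zeta_2$ are orthonormal.
Define nonnegative numbers
\[
r_0 = \psi_{11}(1-a), \qquad r_1 = \psi_{22}(1-a), \qquad r_2 = \psi_{11}(1-d).
\]
In the rest of the computation we omit errors of size $O(\epsilon)$.
From $w \zeta = \zeta = w^* \zeta$ we get
\begin{equation}\label{eq:r0}
\psi_{12}(b) = \psi_{21}(c) = \psi_{22}(1-d) = r_0.
\end{equation}
The selfadjoint matrix $f = h - 1$ satisfies $f \zeta = S(w) \zeta - \zeta$.
With $m = \psi_{12}(f_{12}) = \psi_{21}(f_{21})$, this gives
\begin{equation}\label{eq:fdiag}
\psi_{11}(f_{11}) = - m - r_2 - q^{-1} r_0, \qquad \psi_{22}(f_{22}) = - m - r_1 - q r_0.
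\end{equation}
Also $q f_{11} + q^{-1} f_{22} \le 0$ by~\eqref{eq:det}.

Represent $A^\op$ on $\bar H$, and put $\zeta' = (\bar\zeta_2, -\bar\zeta_1)$.
Then $\hat w \zeta' = \zeta'$.
All of the above holds for $\hat w$, $\zeta'$ and $f' = h' - 1$, with the same $r_0$ and with $r_1$ and $r_2$ exchanged.
We test~\eqref{eq:stable} on the vector $v = (v_{ij}) \in \C^2 \otimes \C^2 \otimes H \otimes \bar H$ given by
\[
v_{11} = c_1 \zeta_1 \otimes \zeta_1', \qquad v_{12} = v_{21} = \zeta_1 \otimes \zeta_2' + \zeta_2 \otimes \zeta_1', \qquad v_{22} = c_2 \zeta_2 \otimes \zeta_2',
\]
where $c_1 = 1 + q^{-1}$ and $c_2 = 1 + q$.
As $\Sigma v = v$, the inequality reads
\begin{equation}\label{eq:test}
0 \le 2 \bigl( \norm{v}^2 - \re \langle v, Z v \rangle \bigr) + \langle v, f_1 v \rangle + \langle v, f'_2 v \rangle.
\end{equation}

For the first term, compress $w$ to the orthonormal vectors $\epsilon_i \otimes \zeta_k$.
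By~\eqref{eq:r0}, the compression is $1 - r_0 J$ on the two vectors with $i = k$, where $J = \bigl(\begin{smallmatrix} 1 & -1 \\ -1 & 1 \end{smallmatrix}\bigr)$.
It is $1 - r_1$ on $\epsilon_1 \otimes \zeta_2$ and $1 - r_2$ on $\epsilon_2 \otimes \zeta_1$.
With $B = \bigl(\begin{smallmatrix} c_1 & 1 \\ 1 & c_2 \end{smallmatrix}\bigr)$ we find
\[
\langle v, Z v \rangle = \Tr\bigl( B (1 - r_0 J) B (1 - r_0 J) \bigr) + (1-r_1)^2 + (1-r_2)^2.
\]
Since $\Tr(BJB) = q^2 + q^{-2}$ and $\Tr(BJBJ) = \delta^2 \ge 0$, it follows that
\begin{equation}\label{eq:kinetic}
\norm{v}^2 - \langle v, Z v \rangle \le 2 (q^2 + q^{-2}) r_0 + 2 (r_1 + r_2).
\end{equation}

For the second term, expanding along $\zeta'_1, \zeta'_2$ gives
\begin{align*}
\langle v, f_1 v \rangle &= (c_1^2 + 1) \psi_{11}(f_{11}) + (c_2^2 + 1) \psi_{22}(f_{22}) + 2 (c_1 + c_2) m + \psi_{11}(f_{22}) + \psi_{22}(f_{11}) \\
&\le K_1 \psi_{11}(f_{11}) + K_2 \psi_{22}(f_{22}) + 2 (c_1 + c_2) m,
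\end{align*}
where $K_1 = c_1^2 + 1 - q^2$ and $K_2 = c_2^2 + 1 - q^{-2}$.
Our choice of $c_1$ and $c_2$ makes
\[
K_1 + K_2 = 2(c_1 + c_2) = 4 + 2\delta, \qquad q^{-1} K_1 + q K_2 = \delta + 2(q^2 + q^{-2}) + q^3 + q^{-3}.
\]
So $m$ cancels when we insert~\eqref{eq:fdiag}, and
\[
\langle v, f_1 v \rangle \le - K_1 r_2 - K_2 r_1 - (q^{-1} K_1 + q K_2) r_0.
\]
The third term has the same bound with $r_1$ and $r_2$ exchanged.
Inserting these bounds and~\eqref{eq:kinetic} into~\eqref{eq:test}, and restoring the errors, we arrive at
\[
2 \delta (r_1 + r_2) + 2 (\delta + q^3 + q^{-3}) r_0 \le C \epsilon.
\]
This proves the assertion for balanced states.

Apply it with $\epsilon = 0$ to the state from Lemma~\ref{lem:balanced}.
Then $\zeta_1$ is annihilated by all entries of $w - 1$ and $w^* - 1$, so $A$ has a character sending $w$ to the identity matrix.
Its tensor products with states on $M_2$ are $0$-fixed, and they take every value in $[-1,1]$ on $\mathsf s$.
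Given any $\epsilon$-fixed $\psi$, its average with a suitable one of them is balanced and $\epsilon$-fixed, and the general case follows.
\end{proof}

\begin{theorem}\label{thm:core}
For every $\varepsilon > 0$ there are a nonzero projection $e \in N_\Gamma \vnotimes N_\Gamma$ and a contraction $u = e u e$ of type \textup{LR} over $A_0$ such that
\[
\norm{u^* u - e}_2^2 + \norm{u - \bar u}_2^2 < \varepsilon \tau(e).
\]
\end{theorem}

\begin{proof}
Fix $\epsilon > 0$, and put $\nu = \nu_\epsilon$.
The state $\psi = \nu^{-1} (\tr \otimes \phi)(P_\epsilon \cdot P_\epsilon)$ on $M_2(A'')$ is $\epsilon$-fixed.
By Lemma~\ref{lem:trace}, we have $\nu \psi(x) = (\tr \otimes \phi)(x P_\epsilon)$ for $x \in \cN$.
Hence $\nu \psi(x) = \tau(g x)$ for some $g \in \cN$ with $0 \le g \le 1$ and $\tau(g) = \nu$.

If $y$ has type RR, then $\tau(g y) = \nu \psi(\delta^{-1} \Tr(\rho^{-1} y))$.
We apply this to $y = w^* x w$ and to $y = (w - \bar w)^*(w - \bar w)$.
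Proposition~\ref{prop:flat} then gives, for $x \in \cN$,
\begin{equation}\label{eq:stat}
|\tau(g x) - \tau(g w^* x w)| \le C \sqrt\epsilon\, \nu \norm{x}, \qquad \tau\bigl(g (w - \bar w)^* (w - \bar w)\bigr) \le C \epsilon \nu.
\end{equation}

Let $\mu$ be the probability measure on $[0,1]^2$ with $\int f_1(s) f_2(t)\, d\mu = \tau(f_1(g) w^* f_2(g) w)$.
Its two marginals coincide.
Using this, and the inequality $s \log(s/t) \ge (\sqrt s - \sqrt t)^2 + s - t$, we get from~\eqref{eq:stat} with $x = \log(g + \nu)$ that
\[
\int \bigl(\sqrt{s + \nu} - \sqrt{t + \nu}\bigr)^2 d\mu \le \int s \log\frac{s + \nu}{t + \nu}\, d\mu \le C \sqrt\epsilon\, \nu \log(2/\nu).
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:density},
\[
\int |s - t|\, d\mu \le C \epsilon^{1/4} \log(1/\epsilon)^{1/2} \nu.
\]

Now we use Connes' trick~\cite{Con}.
The projections $g_r = 1_{(r,1]}(g)$ satisfy
\[
\int_0^1 \tau(g_r)\, dr = \nu, \qquad \int_0^1 \norm{[g_r, w]}_2^2\, dr = \int |s-t|\, d\mu, \qquad \int_0^1 \norm{(w - \bar w) g_r}_2^2\, dr \le C \epsilon \nu.
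\]
So if $\epsilon$ is small, some $e = g_r$ satisfies $\norm{[e,w]}_2^2 + \norm{(w - \bar w) e}_2^2 < \varepsilon \tau(e)$.

Evaluation at $(w_n)$ maps $\cL(\cA)$ into $\cL(A_0)^\omega$ and preserves the trace, so it extends to $\cN$.
Lift $e$ to a sequence of projections $e_{(n)} \in N_\Gamma \vnotimes N_\Gamma$.
For a suitable $n$, the projection $e_{(n)}$ and the matrix $u = e_{(n)} w_n e_{(n)}$ have the required property.
\end{proof}

\section{Commuting squares in ultrapowers}\label{sec:subf}

\subsection{Universality of the free model}

The following is a version of Popa's observation that his free subfactors~\cite{Pop93} are asymptotically contained in every extremal one~\cite{Pop95}.
We phrase the argument through circular systems, in the spirit of~\cite{GJS}.

\begin{proposition}\label{prop:universal}
Let $N \subset M$ be an extremal inclusion of index $\delta^2$.
Then $N_\Gamma \subset M_\Gamma$ embeds into $N^\omega \subset M^\omega$.
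If $N \subset M$ is a subfactor, then so does $N_\Gamma \vnotimes \cR \subset M_\Gamma \vnotimes \cR$.
\end{proposition}

\begin{proof}
Consider the category with objects $X^j m$, $j \ge 0$, whose morphisms are the equivariant matrices over $\Gamma$ between the tensor powers of $U$.
The functor $X$ is $x \mapsto x \otimes 1$; we think of it as adding an outer strand.
We have $\End(m) = N_\Gamma$, $\End(Xm) = M_\Gamma$, and $s_k \colon m \to Xm$.
The intertwiners between tensor powers of $U$ are the Temperley--Lieb morphisms, generated by the cup $\sr$ associated with $F$.
Consequently, the words in Temperley--Lieb morphisms, the $X^j(s_k)$, and their adjoints span dense subalgebras of $N_\Gamma$ and $M_\Gamma$.

By the Wick formula, the trace of such a word is a sum over the noncrossing pairings which match each $s_k$ with an $s_k^*$.
A pairing is evaluated by successively removing pairs that enclose only a Temperley--Lieb morphism $y$, according to the rules
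\begin{equation}\label{eq:wick}
X^i(s_k)^* y X^j(s_k) \rightsquigarrow \Tr_{\mathrm{in}}(y), \qquad X^i(s_k)\, y\, X^j(s_k)^* \rightsquigarrow 1 \otimes y.
\end{equation}
Here $\Tr_{\mathrm{in}}$ closes the innermost strand.

We now reproduce these rules inside $N^\omega \subset M^\omega$.
Let $X$ act on finitely generated projective modules over $N^\omega$ and over $M^\omega$ by induction and restriction.
After changing the sign of one of them, the units of the two adjunctions can be normalized to satisfy the same relations as $\sr$.
For the standard $N^\omega$-module $m_0$ we have $\End(X m_0) = M^\omega$ and $\End(X^{j+1} m_0) = M_j^\omega$, and $e_1$ is the Jones projection which involves the innermost strand.

Apply Theorem~\ref{thm:popa} with $Q_n = M$ and $P_n = M_n * L(\mathbb Z)$, so that $Q_n' \cap P_n = M' \cap M_n$.
Take a copy of $L(\mathbb F_\infty)$ in $M^\omega$, and a separable $E_\cB$-invariant von Neumann algebra $\mathcal D$ containing it and all the $e_j$.
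We use $Y = \mathcal D \ominus \cB$, and conjugate this copy by $v$.
This gives a projection $f \in M^\omega$ of trace $\delta^{-1}$ and a circular system $(z_k)$ in $M^\omega$, which are free from each other and jointly free from $\mathcal D$ over $\cB \cap \mathcal D$.
Thus the $z_k$ are operator valued circular elements~\cite{Shl99} over the algebra generated by $\cB \cap \mathcal D$, $e_1$ and $f$, with covariance $E_\cB$.

Every word in the $e_j$ reduces to a multiple of $x$ or of $x e_1 x'$, where $x$ and $x'$ are words in $e_2, e_3, \dots$.
So extremality shows that $E_\cB = \delta^{-1} \Tr_{\mathrm{in}}$ on the Temperley--Lieb algebra.
Let $m_1 \subset X m_0$ be the range of $f$.
The operator valued Wick formula now shows that the morphisms $y_k = \delta^{1/2} z_k f \colon m_1 \to X m_0$ obey~\eqref{eq:wick}.
Here a word is regarded as a product in a single $M_j^\omega$ by adding outer cups.
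By the zigzag relations, the rotated morphisms $X(y_k^*) \sr \colon m_0 \to X m_1$ obey~\eqref{eq:wick} as well.

Send $m$ to $m_0 \oplus m_1$, and send $s_k$ to the direct sum of $X(y_{2k+1}^*) \sr$ and $y_{2k}$.
Two letters matched in a noncrossing pairing enclose an even number of letters, so they come from the same summand.
Hence this substitution, restricted to the components $m_0$ and $X m_0$, preserves the traces of words.
It therefore extends to a trace preserving $*$-homomorphism $M_\Gamma \to M^\omega$ which maps $N_\Gamma$ into $N^\omega$.
On both sides the conditional expectation is $x \mapsto \delta^{-1} \sr^* X(x) \sr$, so this is an embedding.

For the last assertion, write $N \subset M$ as the tensor product of its amplification by $1/k$ with the $k \times k$ matrices.
Then apply the first assertion to this amplification, and use the diagonal argument as $k$ runs over the powers of $2$.
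\end{proof}

\subsection{Simultaneous Jones projections}

\begin{theorem}\label{thm:jones}
Let $N \subset M$ be an extremal subfactor and $\tilde N \subset \tilde M$ an extremal inclusion, both of index $\delta^2 > 4$.
There is a projection $p \in (M \vnotimes \tilde M)^\omega$ with
\[
E_{(N \vnotimes \tilde M)^\omega}(p) = E_{(M \vnotimes \tilde N)^\omega}(p) = \lambda 1.
\]
\end{theorem}

\begin{proof}
Take $e$ and $u$ from Theorem~\ref{thm:core}.
Regard $u F^t$ as a column $y$ with two indices, the first of type L and the second of type R.
Then $p_0 = \delta^{-1} y y^*$ belongs to $e (M_\Gamma \vnotimes M_\Gamma) e$.
From $F^t F = \rho^{-1}$ and $F^t \rho^{-1} F = F \rho F^t = 1$, we compute
\[
y^* y = \Tr(\rho^{-1} u^* u), \qquad E_{M_\Gamma \vnotimes N_\Gamma}(p_0) = \lambda u u^*, \qquad E_{N_\Gamma \vnotimes M_\Gamma}(p_0) = \lambda \bar u^* \bar u.
\]
So $\norm{p_0} \le 1$, and the three elements
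\[
p_0^2 - p_0, \qquad E_{M_\Gamma \vnotimes N_\Gamma}(p_0) - \lambda e, \qquad E_{N_\Gamma \vnotimes M_\Gamma}(p_0) - \lambda e
\]
have $2$-norm at most $C \sqrt\varepsilon$ for the normalized trace of the corner by $e$.

Put $t = 1/\tau(e)$, and choose a projection $f \in N^t$ which cuts the amplification $N^t \subset M^t$ down to $N \subset M$.
By Proposition~\ref{prop:universal}, we can embed the two copies of $N_\Gamma \subset M_\Gamma$ into the ultrapowers of $N^t \subset M^t$ and $\tilde N \subset \tilde M$.
Since $N_\Gamma \vnotimes N_\Gamma$ is a factor, the image of $e$ has scalar center valued trace in $(N^t \vnotimes \tilde N)^\omega$, and so it is unitarily conjugate there to $f \otimes 1$.
This conjugation commutes with both expectations, and it carries $p_0$ into $(M \vnotimes \tilde M)^\omega$.
As $\varepsilon$ is arbitrary, the diagonal argument completes the proof.
\end{proof}

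\subsection{Finite dimensional inclusions}

\begin{theorem}\label{thm:graphage}
Let $N \subset M$ be an extremal subfactor of index $\delta^2 > 4$.
Let $Q \subset P$ be a connected inclusion of finite dimensional C$^*$-algebras whose inclusion graph has norm $\delta$, endowed with its Markov trace.
Then $Q \subset P$ embeds into $N^\omega \subset M^\omega$ as a nondegenerate commuting square.
\end{theorem}

\begin{proof}
We write $i$ for the even vertices of the graph, $j$ for the odd vertices, and $x \colon i \to j$ for the edges.
Let $\mu$ be the Perron--Frobenius vector, normalized so that $\mu_i$ is the trace of a minimal projection in the $i$-th summand of $Q$.
Cutting by one minimal projection $q_i$ from each summand of $Q$ gives an inclusion $Q_0 \subset P_0$ with $Q_0$ abelian.
The algebra $P_0$ has matrix units $e_{xy}$, indexed by pairs of edges with the same odd endpoint, and
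\begin{equation}\label{eq:EQ}
E_{Q_0}(e_{xy}) = \delta_{xy} \frac{\mu_j}{\delta \mu_i} q_i \qquad (x \colon i \to j).
\end{equation}

Choose orthogonal projections $f_i \in \cR$ with $\tau(f_i) = \mu_i$, and put $f = \sum_i f_i \otimes q_i$.
We claim that the Markov inclusion
\[
\tilde N = f (\cR \otimes Q_0) f \subset f (\cR \otimes P_0) f = \tilde M
\]
is extremal.
In the path model of the basic construction, $\tilde M' \cap \tilde M_1$ is spanned by the elements $f y$, where $y$ is a matrix unit on the second edge of a path, indexed by two parallel edges between $j$ and $i$.
If the two edges differ, then $\tau(f y) = \tau(f e_1 y) = 0$.
If they coincide, then up to a common normalization
\[
\tau(f y) = \sum_{x \colon i' \to j} \mu_{i'} \mu_i = \delta \mu_i \mu_j, \qquad \tau(f e_1 y) = \mu_i^2 \frac{\mu_j}{\delta \mu_i} = \delta^{-1} \mu_i \mu_j.
\]
The ratio is $\lambda$, which proves the claim.

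Put $\mathbf N = (N_\Gamma \vnotimes \cR)^\omega$ and $\mathbf M = (M_\Gamma \vnotimes \cR)^\omega$.
Theorem~\ref{thm:jones}, applied to $N_\Gamma \subset M_\Gamma$ and $\tilde N \subset \tilde M$, gives a projection $p = \sum p_{xy} \otimes e_{xy} \in f(\mathbf M \otimes P_0) f$ with
\begin{equation}\label{eq:pxy}
E_{\mathbf N}(p_{xy}) = \lambda \delta_{xy} f_i \quad (x \colon i \to j), \qquad \sum_{x \colon i \to j} \frac{\mu_j}{\delta \mu_i} p_{xx} = \lambda f_i \quad (i \text{ fixed}).
\end{equation}
The $j$-th block of $p$ is a projection over $\mathbf M$ of total trace $\mu_j/\delta \le 1$, so it is equivalent to a projection $g_j \in \mathbf M$.
Thus we can write
\[
p_{xy} = \frac{\sqrt{\mu_i \mu_{i'}}}{\delta \mu_j}\, u_x^* u_y \qquad (x \colon i \to j,\ y \colon i' \to j)
\]
with $u_x \in g_j \mathbf M f_i$.

The second identity in~\eqref{eq:pxy} says that, for fixed $i$, the column $(u_x)_{x \colon i \to j}$ is an isometry from $f_i$ into $\bigoplus_{x \colon i \to j} g_j$.
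Both projections have trace $\mu_i$, so this column is unitary.
Together with the orthogonality of the $f_i$, this gives $u_x u_y^* = \delta_{xy} g_j$ for all edges $x \colon i \to j$ and $y$.
Hence $e_{xy} \mapsto u_x^* u_y$ is a $*$-homomorphism $P_0 \to \mathbf M$ sending $q_i$ to $f_i$.
By~\eqref{eq:EQ} and the first identity in~\eqref{eq:pxy}, it intertwines $E_{Q_0}$ and $E_{\mathbf N}$.

Since $\tau(f_i) = \mu_i$, the assignment $q_i \mapsto f_i$ extends to a unital trace preserving embedding of $Q$ into $\mathbf N$.
Its matrix units extend our homomorphism to an embedding of $Q \subset P$ into $\mathbf N \subset \mathbf M$.
The second assertion of Proposition~\ref{prop:universal} and the diagonal argument now give an embedding into $N^\omega \subset M^\omega$.
It is nondegenerate because the indices agree.
\end{proof}

\begin{corollary}\label{cor:basis}
Let $N \subset M$ be a II$_1$ subfactor of integer index $n \ge 5$, and let $K$ be a group of order $n$.
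The following are equivalent:
\begin{enumerate}
\item $N \subset M$ is extremal;
\item for every $\varepsilon > 0$ there is a unitary representation $(u_g)_{g \in K}$ of $K$ in $M$ with $\norm{E_N(u_g)}_2 < \varepsilon$ for all $g \neq 1$;
\item $M^\omega$ has an orthonormal basis over $N^\omega$ consisting of unitaries.
\end{enumerate}
When these hold, the basis can be taken to be a unitary representation of $K$.
\end{corollary}

\begin{proof}
The inclusion $\C \subset \C[K]$, with the canonical trace, is Markov of index $n$.
So (1) implies (2) by Theorem~\ref{thm:graphage}, since finite dimensional subalgebras of $M^\omega$ lift to $M$.

Condition (2) gives a representation of $K$ in $M^\omega$ which is orthonormal over $N^\omega$.
It is a basis because the projection $\sum_g u_g e_1 u_g^*$ has trace $1$.
Hence (2) implies (3).

If $(u_i)$ is a basis as in (3), then $\sum_i u_i e_1 u_i^* = 1$.
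For $y \in M' \cap M_1$ this gives $\tau(y) = n \tau(e_1 y)$, which is (1).
\end{proof}

\begin{remark}
The solutions above come from a maximizing sequence and a change of corner.
We have no bound on the distance from an approximate solution to a better one.
A bound tending to zero with the error would allow us to pass to a limit inside $M$, and would answer Popa's question in its exact form at these indices.
\end{remark}

\begin{thebibliography}{Pop23}

\bibitem[BB]{BB} K.~C. Bakshi and B.~V.~R. Bhat, \emph{Unitary orthonormal bases of finite dimensional inclusions}, preprint (2025).

\bibitem[BG]{BG} K.~C. Bakshi and V.~P. Gupta, \emph{A few remarks on Pimsner--Popa bases and regular subfactors of depth 2}, Glasg. Math. J. \textbf{64} (2022).

\bibitem[BN]{BN} D.~Bisch and R.~Nicoara, \emph{Nonisomorphic hyperfinite subfactors with the same Jones index and $A_\infty$ principal graphs}, arXiv:2612.45099.

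\bibitem[BL]{BL} J.-P. Bourguignon and H.~B. Lawson, \emph{Stability and isolation phenomena for Yang--Mills fields}, Comm. Math. Phys. \textbf{79} (1981), 189--230.

\bibitem[Con]{Con} A.~Connes, \emph{Classification of injective factors}, Ann. of Math. (2) \textbf{104} (1976), 73--115.

\bibitem[CKP]{CKP} J.~Crann, D.~W. Kribs, and R.~Pereira, \emph{Orthogonal unitary bases and a subfactor conjecture}, Proc. Amer. Math. Soc. \textbf{151} (2023).

\bibitem[GHJ]{GHJ} F.~M. Goodman, P.~de~la Harpe, and V.~F.~R. Jones, \emph{Coxeter graphs and towers of algebras}, MSRI Publications 14, Springer, 1989.

\bibitem[GJS]{GJS} A.~Guionnet, V.~F.~R. Jones, and D.~Shlyakhtenko, \emph{A semi-finite algebra associated to a planar algebra}, arXiv:0911.4728.

\bibitem[Jon]{Jon} V.~F.~R. Jones, \emph{Index for subfactors}, Invent. Math. \textbf{72} (1983), 1--25.

\bibitem[NT]{NT} S.~Neshveyev and L.~Tuset, \emph{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es 20, Soc. Math. France, 2013.

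\bibitem[PP]{PP} M.~Pimsner and S.~Popa, \emph{Entropy and index for subfactors}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{19} (1986), 57--106.

\bibitem[Pop93]{Pop93} S.~Popa, \emph{Markov traces on universal Jones algebras and subfactors of finite index}, Invent. Math. \textbf{111} (1993), 375--405.

\bibitem[Pop95]{Pop95} S.~Popa, \emph{Free-independent sequences in type II$_1$ factors and related problems}, Ast\'erisque \textbf{232} (1995), 187--202.

\bibitem[Pop14]{Pop14} S.~Popa, \emph{Independence properties in subalgebras of ultraproduct II$_1$ factors}, J. Funct. Anal. \textbf{266} (2014), 5818--5846.

\bibitem[Pop19]{Pop19} S.~Popa, \emph{Asymptotic orthogonalization of subalgebras in II$_1$ factors}, Publ. Res. Inst. Math. Sci. \textbf{55} (2019), 795--809.

\bibitem[Pop23]{Pop23} S.~Popa, \emph{W$^*$-representations of subfactors and restrictions on the Jones index}, arXiv:2112.15148.

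\bibitem[Shl97]{Shl97} D.~Shlyakhtenko, \emph{Free quasi-free states}, Pacific J. Math. \textbf{177} (1997), 329--368.

\bibitem[Shl99]{Shl99} D.~Shlyakhtenko, \emph{$A$-valued semicircular systems}, J. Funct. Anal. \textbf{166} (1999), 1--47.

\bibitem[Ued]{Ued} Y.~Ueda, \emph{A minimal action of the compact quantum group $SU_q(n)$ on a full factor}, J. Math. Soc. Japan \textbf{51} (1999), 449--461.

\bibitem[Vae]{Vae} S.~Vaes, \emph{Strictly outer actions of groups and quantum groups}, J. Reine Angew. Math. \textbf{578} (2005), 147--184.

\bibitem[VW]{VW} C.~Vafa and E.~Witten, \emph{Eigenvalue inequalities for fermions in gauge theories}, Comm. Math. Phys. \textbf{95} (1984), 257--276.

\bibitem[WW]{WW} J.~Wan and J.~Wu, \emph{A half-line of indices of irreducible subfactors of the hyperfinite II$_1$ factor}, arXiv:2612.20589.

\bibitem[Wor]{Wor} S.~L. Woronowicz, \emph{Twisted $SU(2)$ group. An example of a noncommutative differential calculus}, Publ. Res. Inst. Math. Sci. \textbf{23} (1987), 117--181.

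\end{thebibliography}

\end{document}
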